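# Absence of Isolated Soft Droplets in Short-ranged Spin Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yoshino, Hukushima and Takayama proposed that droplets as large as a frozen-in defect are anomalously soft while smaller ones stay stiff, and deduced a dynamical order parameter $q_{\rm D}<q_{\rm EA}$. We prove that no defect independent of the couplings can produce this situation, at any $T>0$, for any symmetric coupling distribution. For stiff valleys, we bound the mean interface between two replicas by the exponential rate at which the number of valleys grows with free energy. The bound applies to interfaces of zero density. If the soft droplets generate a bounded number of valleys, it gives $q_{\rm D}=q_{\rm EA}$. For Gaussian couplings the result extends to history-dependent defects that are not finely tuned to the couplings.

---

In the mean-field theory of aging [1], the fluctuation dissipation theorem (FDT) and time translational invariance (TTI) fail together at $q_{\rm EA}$, and the field cooled susceptibility stays above the zero field cooled one. This anomaly has been linked to replica symmetry breaking [2]. In the droplet theory [3], an excitation of size $L$ costs $\Upsilon L^\theta$ with $\theta>0$, and the anomaly disappears at long times.

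Yoshino, Hukushima and Takayama (YHT) [4] sought to recover it within the droplet theory. They conjectured that inside a frozen-in defect of size $R$ the stiffness vanishes at $L\sim R$, leaving a gap $F_0=O(1)$. For the order parameter $q(L,R)$ with droplets up to size $L$ active, they obtained $q(xR,R)\to q_{\rm EA}$ for $x<1$, but

$$q(R,R)\to q_{\rm D}=q_{\rm EA}-\tilde\rho(0)m^2T/F_0 . \tag{1}$$

Here $\tilde\rho(0)$ is the scaled density of gaps at zero, $m$ is a magnetic moment, and $k_{\rm B}=1$. They applied the same conjecture to the boundaries of finite systems. It then becomes a version of the "TNT" picture [5], in which system-size excitations have $O(1)$ cost and interfaces of zero density.

Known rigorous results do not decide this conjecture. Newman and Stein showed that such interfaces cannot be pinned [6], which leaves them possible in finite volumes. Finite mixtures of pure states are excluded when their interfaces have positive density [7]. TNT is still listed among the mathematically consistent scenarios [8], although recent simulations favor space-filling interfaces [9].

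In this letter we replace (1) by a rigorous bound. It shows that finitely many soft droplets cannot coexist with otherwise stiff ones once their interface is much larger than the square root of the volume. Our starting point is the integration by parts behind stochastic stability [10], with a shift of the couplings along a sampled replica as in [11]. That stationarity forces an exponential density of states is also a familiar mean-field idea [12]. The new steps are an inequality accurate on the subextensive scale of an interface, and its extension to discrete couplings.

Consider systems labeled by $R\to\infty$ at fixed $T=1/\beta>0$. There are $N$ spins $S_i=\pm1$ and $N_b$ bonds $e=(ij)$, with $b_e=S_iS_j$ and $H=-J\cdot b$. A defect $D$ specifies a set of frozen spins and their values, and so includes boundary conditions. Let $\mu$ be the Gibbs measure of the other spins. The symbol $\mathbb E$ averages over $J$, $D$ and independent replicas $S,S'$ drawn from $\mu$. Their overlap is $q=N^{-1}\sum_iS_iS'_i$. We treat two settings.

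**(S)** The signs of the $J_e$ are independent, fair, and independent of the magnitudes and of $D$. This includes $\pm J$ couplings. Fix $K>0$ and let $\mathcal B$ be the set of bonds with $0<K_e\equiv\beta|J_e|\le K$. Put $\lambda_e=K_e$ on $\mathcal B$ and $\lambda_e=0$ elsewhere, and put $I=0$.

**(G)** The $J_e$ are independent standard Gaussians and $\lambda_e=1$. The defect may depend on $J$. Its probability $P(D|J)$ is positive, and $\ln P$ is $C^2$ with derivatives of polynomial growth. With $S$ held fixed, define

$$\partial=T\,b\cdot\nabla_J,\qquad I=\max\{0,-\partial^2\ln P(D|J)\}.$$

Thus $I=0$ for a defect independent of $J$.

For each $(J,D)$, divide the configurations into *valleys* $\alpha$ in any measurable way. A valley has weight $W_\alpha>0$, conditional measure $\mu_\alpha$ and bond averages $b^\alpha=\mu_\alpha(b)$. We measure the interface between two valleys in two ways:

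$$a_{\alpha\gamma}=\tfrac12\sum_e\lambda_e(b_e^\alpha-b_e^\gamma)^2,\qquad \Delta_{\alpha\gamma}=\sum_e|b_e^\alpha-b_e^\gamma| .$$

Write $\alpha,\alpha'$ for the valleys of $S,S'$, and set $a=a_{\alpha\alpha'}$ and $\Delta=\max_{\alpha,\gamma}\Delta_{\alpha\gamma}$. Fluctuations inside the valleys are measured by

$$\Lambda=\sum_\alpha W_\alpha\max_h{\rm Var}_{\mu_\alpha}(h\cdot b),$$

where $h$ always denotes a vector with $|h_e|\le1$. Let $A=A(R)$ be a scale for the interfaces. We make three hypotheses.

**(H1) Stiffness.** $N_b+\mathbb E\Lambda+\mathbb EI=o(A^2)$.

**(H2) Nearly equal spins imply nearly equal bonds.** For every $\omega>0$ the valleys can be grouped into families $F$, of weights $W_F$, and there is a nonrandom threshold $\kappa=\kappa(R,\omega)$, such that both of the following events have probability tending to zero:

- $S$ and $S'$ belong to the same family, but $q<\kappa$;
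- $q\ge\kappa$, but $\Delta_{\alpha\alpha'}>\omega A$.

**(H3) Counting.** For $0\le s\le1$ define

$$Y_\omega(s)=\limsup_{R\to\infty}\mathbb E\Big[\big(1+(\Delta/A)^3\big)\sum_FW_F^s\Big],\qquad s_c=\sup_{\omega>0}\,\inf\{s:Y_\omega(s)<\infty\}.$$

We assume $s_c<1$.

In the simplest case each family is one valley. The exponent $s_c$ then describes a number of valleys growing as $\exp(s_cf/T)$ with their free energy $f$. A bounded number of valleys gives $s_c=0$. We check below that the YHT scenario satisfies these hypotheses.

The idea of the proof is as follows. Shifting $J$ by $Ttb/A$ changes the relative free energies of the valleys by amounts of order $tT$. By (H1), these changes are nearly linear in $t$, and so is the logarithm of the probability of the shifted sample. The distribution of gaps therefore cannot decay on the scale $T$.

To make this precise without following the valleys as $J$ changes, we use a reference replica, in the manner of Franz and Parisi [13]. Fix $\omega$ and $0<\eta<1$. Let $k(S,S')=1$ if $q\ge\kappa$, and $k=\eta$ otherwise. This kernel does not depend on $J$. For given $S$, define

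$$w=\sum_{S'}k(S,S')\mu(S')\in[\eta,1],\qquad \nu(S')=k(S,S')\mu(S')/w .$$

Let $\varphi$ be the $\nu$-probability that $\Delta_{\alpha\alpha'}>\omega A$, and put

$$\xi=(\Lambda/\eta)^{1/2}+\Delta\varphi^{1/2},\qquad \rho=\omega A+\xi .$$

Split $b'-b^\alpha=(b'-b^{\alpha'})+(b^{\alpha'}-b^\alpha)$, where $b'=b(S')$. Since $\nu\le\mu/\eta$, Minkowski's inequality gives $\nu[(h\cdot(b'-b^\alpha))^2]\le\rho^2$ for every $h$. Hence

$$\sum_e|\nu(b'_e)-b_e^\alpha|\le\rho,\qquad {\rm Var}_\nu(h\cdot b')\le\rho^2 . \tag{2}$$

For $0<s\le1$ we introduce a weighted average, which gives more weight to valleys of high free energy:

$$\mathbb E_sf=\mathbb E[w^{s-1}f],\qquad \|f\|_s=(\mathbb E_sf^2)^{1/2}.$$

For $f\ge0$ we have $\mathbb Ef\le\mathbb E_sf\le\eta^{-1}\mathbb Ef$.

Let $p(S)$ be the $\mu$-probability that $S'$ realizes one of the two events in (H2). Then $\mathbb Ep\to0$. By (H3), $\mathbb E(\Delta/A)^3$ is bounded, so the event $p>\eta$ contributes only $o(A^2)$ to $\mathbb E_s\Delta^2$.

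Suppose instead that $p\le\eta$, and let $W$ be the weight of the family of $S$. Then

$$w\ge\max(\eta,W-p)\ge\tfrac12\max(\eta,W),\qquad \varphi\le(p+\eta)/w\le2\eta/w .$$

Therefore $w^{s-1}\le2W^{s-1}$ and $w^{s-1}\varphi\le8\eta\max(\eta,W)^{s-2}$. For $0\le s'<s\le1$, checking $W\ge\eta$ and $W<\eta$ separately gives

$$\eta W\max(\eta,W)^{s-2}\le\eta^{s-s'}W^{s'}.$$

Summing over families and using (H1), we obtain

$$\limsup_R\frac{\|\xi\|_s}{A}\le3\big[\eta^{s-s'}Y_\omega(s')\big]^{1/2},\qquad \limsup_R\frac{\|\Delta\|_s}{A}\le\big[2Y_\omega(s)\big]^{1/2}. \tag{3}$$

We also need a second, finer kernel, with parameters $\tilde\omega,\tilde\eta$ and associated quantities $\tilde\nu,\tilde\rho$. Given $\delta>0$, take $\tilde\omega=\delta/2$ and apply (3) with $s=1$ and $s_c<s'<1$. For small enough $\tilde\eta$,

$$\limsup_R\,(\mathbb E\tilde\rho^2)^{1/2}/A\le\delta . \tag{4}$$

The norms $\|\cdot\|_s$ always refer to the first kernel.

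In each setting we now construct functions $u$ and $G_s$ of $(J,D,S)$ with four properties:

$$\mathbb Eu=\mathbb EG_1, \tag{5}$$

$$\mathbb E_s\big[(u-u_0)_+(u-G_s)\big]\le\mathbb E_s\Psi\quad\text{for all real }u_0, \tag{6}$$

$$|G_s|\le C(\tilde\rho+\rho+s\Delta), \tag{7}$$

$$\mathbb EG_1\ge c_0\,\mathbb Ea-C\,\mathbb E\tilde\rho . \tag{8}$$

Here $\Psi=C'(N_b+\tilde\rho^2+I)$. The positive constants $c_0,C,C'$ depend only on $K$ in (S). In (G), $c_0=C=1$ and $C'=\max(1,T^2)$.

*Gaussian couplings.* Let $Z$ be the partition function and $Z_k=wZ$. Up to a constant, the density defining $\mathbb E_s$ is

$$\pi_s=\exp(-|J|^2/2+\beta J\cdot b)\,P(D|J)\,Z^{-s}Z_k^{s-1}.$$

With $Q=b\cdot b'$ we have $\partial\ln Z=\mu(Q)$ and $\partial\ln Z_k=\nu(Q)$. Therefore $-\partial\ln\pi_s=u-G_s$, where

$$u=TJ\cdot b-N_b-\partial\ln P+\tilde\nu(Q),\qquad G_s=\tilde\nu(Q)-s\mu(Q)-(1-s)\nu(Q).$$

Integration by parts gives $\mathbb E_s[f(u-G_s)]=\mathbb E_s[\partial f]$. Taking $f=1$ and $s=1$ proves (5). By (2),

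$$\partial u=T^2N_b-\partial^2\ln P+{\rm Var}_{\tilde\nu}Q\le\Psi ,$$

so $f=(u-u_0)_+$ proves (6).

To obtain (7), subtract $b\cdot b^\alpha$ from each of the three averages in $G_s$. Then use (2) and $\sum_e|\mu(b_e)-b_e^\alpha|\le\Delta$.

Finally, $G_1\ge b\cdot(b^\alpha-\mu(b))-\tilde\rho$. The thermal average of the first term is $\frac12\sum_{\alpha\gamma}W_\alpha W_\gamma|b^\alpha-b^\gamma|^2$, which proves (8).

*Random signs.* Condition on $D$ and the magnitudes. All bond sums here run over $\mathcal B$. Put $c_e={\rm sgn}(J_e)\,b_e$, and let a superscript $(e)$ denote reversal of $J_e$ at fixed $S$. For a probability measure $\zeta$ on configurations, define

$$z_e(\zeta)=\zeta\big(\exp(-2K_ec_e)\big)=\cosh2K_e-\zeta(c_e)\sinh2K_e .$$

This lies between $\exp(-2K)$ and $\exp(2K)$. Reversing $J_e$ multiplies the weight defining $\mathbb E_s$ by

$$r_e=\exp(-2K_ec_e)\,z_e(\mu)^{-s}z_e(\nu)^{s-1}.$$

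The change of variable $J_e\to-J_e$ gives $\mathbb E_s[c_er_ef]=-\mathbb E_s[c_ef^{(e)}]$. Define

$$u=\sum_ec_e\Big[1+\frac{\exp(-2K_ec_e)}{z_e(\tilde\nu)}\Big],\qquad G_s=u-\sum_ec_e(1+r_e).$$

We then have the discrete integration by parts

$$\mathbb E_s[f(u-G_s)]=\mathbb E_s\sum_ec_e\,(f-f^{(e)}). \tag{9}$$

Taking $f=1$ and $s=1$ proves (5).

For (6), take $f=(u-u_0)_+$. It suffices to bound $\sum_e|u^{(e)}-u|$ by $\Psi$. Let $\Gamma_{ee'}={\rm Cov}_{\tilde\nu}(c_e,c_{e'})$. For $e'\ne e$, reversing $J_e$ changes $z_{e'}(\tilde\nu)$ by exactly

$$\sinh(2K_e)\sinh(2K_{e'})\,\Gamma_{ee'}/z_e(\tilde\nu).$$

Expanding $1/z_{e'}$ to first order, with its quadratic remainder, gives

$$|u^{(e)}-u|\le C_1\Big(1+\Big|\sum_{e'}h_{e'}\Gamma_{ee'}\Big|+\sum_{e'}\Gamma_{ee'}^2\Big).$$

Here $C_1$ depends only on $K$. The vector $h$ is a constant multiple of $c_{e'}\exp(-2K_{e'}c_{e'})\sinh(2K_{e'})/z_{e'}(\tilde\nu)^2$, and does not depend on $e$.

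The sum over $e$ of the middle term equals ${\rm Cov}_{\tilde\nu}(h'\cdot c,h\cdot c)$ for some sign vector $h'$. By (2) and the Cauchy–Schwarz inequality it is at most $\tilde\rho^2$.

The sum $\sum_{ee'}\Gamma_{ee'}^2$ is the average of ${\rm Var}_{\tilde\nu}(g\cdot c)$ over $g=c(S'')-\tilde\nu(c)$, with $S''$ drawn from $\tilde\nu$. Since $|g_e|\le2$, it is at most $4\tilde\rho^2$. This proves (6).

Each term of $G_s$ is bounded by a constant times

$$|\ln z_e(\tilde\nu)-s\ln z_e(\mu)-(1-s)\ln z_e(\nu)|.$$

Subtract $\ln z_e(\mu_\alpha)$ from each logarithm. Since $\ln z_e(\zeta)$ is Lipschitz in $\zeta(b_e)$, (2) yields (7).

For (8), replace $\tilde\nu$ by $\mu_\alpha$ in $G_1$, at a cost of at most $C\tilde\rho$. Write $z_\alpha=z_e(\mu_\alpha)$ and $\bar z=z_e(\mu)=\sum_\alpha W_\alpha z_\alpha$. Directly,

$$\mu_\alpha\big(c_e\exp(-2K_ec_e)\big)=\frac{1-z_\alpha\cosh2K_e}{\sinh2K_e}.$$

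The thermal average of the term for bond $e$ is therefore

$$\sum_\alpha W_\alpha\frac{1-z_\alpha\cosh2K_e}{\sinh2K_e}\Big(\frac1{z_\alpha}-\frac1{\bar z}\Big)=\frac1{\sinh2K_e}\sum_\alpha W_\alpha\frac{(z_\alpha-\bar z)^2}{z_\alpha\bar z^2}.$$

This is at least $2K_e\exp(-6K)\sum_\alpha W_\alpha(b_e^\alpha-\mu(b_e))^2$. Thus (8) holds with $c_0=2\exp(-6K)$.

*The bound.* The rest of the argument is common to both settings. Put $X=\|(u-u_0)_+\|_s$. Writing $u-G_s=(u-u_0)-(G_s-u_0)$ in (6) gives

$$X^2\le\mathbb E_s\Psi+X\,\|(G_s-u_0)_+\|_s .$$

Hence $X\le(\mathbb E_s\Psi)^{1/2}+\|(G_s-u_0)_+\|_s$. By (5) and $w^{s-1}\ge1$, we also have $\mathbb EG_1\le u_0+X$.

Choose $u_0=C(\omega+sv)A$ with $v=0$ or $1$. Then (7) and (8) give

$$c_0\,\mathbb Ea\le C\Big[(\omega+sv)A+s\|(\Delta-vA)_+\|_s+\|\xi\|_s+2\|\tilde\rho\|_s\Big]+(\mathbb E_s\Psi)^{1/2}. \tag{10}$$

This inequality holds at every finite size. The hypotheses serve only to estimate its right side.

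Fix $s_c<s'<s<1$, and let $R\to\infty$, then $\delta\to0$, then $\eta\to0$. By (H1), (3) and (4), the terms containing $\Psi$, $\tilde\rho$ and $\xi$ vanish relative to $A$. Two cases follow.

- If $\Delta\le A$, take $v=1$. The remaining bound on $\limsup c_0\mathbb Ea/A$ is $C(\omega+s)$. Let $\omega\to0$ and $s\downarrow s_c$.
- If $Y_\omega(0)<\infty$ for every $\omega$, take $v=0$. By (3), the remaining bound is $C[\omega+s\sqrt{2Y_\omega(0)}]$. Let $s\to0$, then $\omega\to0$.

We have proved the main result.

**Theorem.** *Assume (H1)–(H3), in setting (S) or (G).*

*(i) If $\Delta\le A$ almost surely, then*

$$\limsup_{R\to\infty}\ \mathbb Ea/A\le C_*\,s_c, \tag{11}$$

*where $C_*=1$ in (G), and $C_*$ depends only on $K$ in (S).*

*(ii) If $Y_\omega(0)<\infty$ for every $\omega>0$, then $\mathbb Ea/A\to0$.*

The Gaussian bound is saturated by the valley statistics of one-step replica symmetry breaking [12]. Take Poisson–Dirichlet weights of parameter $x$, and $a_{\alpha\gamma}=\Delta_{\alpha\gamma}=A$ for $\alpha\ne\gamma$. Then $\mathbb Ea=xA$ and $s_c=x$.

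To pass to the order parameter, define

$$q_{\rm in}=\mathbb E\,N^{-1}\sum_i\mu_\alpha(S_i)^2,\qquad q_{\rm all}=\mathbb E\,N^{-1}\sum_i\mu(S_i)^2 .$$

When the valleys are the states of the soft droplets, these are YHT's order parameters with those droplets frozen and active. Their limits are $q_{\rm EA}$ and $q_{\rm D}$. We have

$$q_{\rm in}-q_{\rm all}=\mathbb E\,r,\qquad r=\frac1{2N}\sum_i\big(\mu_\alpha(S_i)-\mu_{\alpha'}(S_i)\big)^2\le2 .$$

We need one more hypothesis, which says that reversing a finite fraction of the spins creates an interface of order $A$.

**(H4)** For each $\epsilon>0$, $\ \lim_{\delta\to0}\limsup_R{\rm Prob}(r>\epsilon,\ a<\delta A)=0$.

Markov's inequality gives

$$\mathbb Er\le\epsilon+2\,{\rm Prob}(r>\epsilon,\ a<\delta A)+2\,\mathbb Ea/(\delta A),$$

and the following is immediate.

**Corollary.** *Under (H1)–(H4), in case (ii), or in case (i) with $s_c=0$,*

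$$q_{\rm in}-q_{\rm all}\to0,\qquad\text{that is,}\qquad q_{\rm D}=q_{\rm EA}. \tag{12}$$

*In case (i), if $a_{\alpha\gamma}\ge\delta A$ for all distinct valleys, then $\limsup(q_{\rm in}-q_{\rm all})\le2C_*s_c/\delta$.*

Let us now compare the hypotheses with the YHT scenario. This comparison uses the scaling rules that define their independent droplet model, and is not part of the proof. We add the usual rule [3] that a droplet of size $L$ has surface of order $L^{d_s}$, with $d_s\ge d-1$. Take $A=R^{d_s}$, so that $A^2\gg N_b$ for $d\ge3$.

The valleys, and also the families, are the states of the soft droplets in the top shell. Their number is bounded, and they differ by volumes of order $R^d$ and surfaces of order $A$. This gives (H3), $Y_\omega(0)<\infty$ and (H4).

A smaller droplet is thermally active with probability of order $T/(\Upsilon_{\rm eff}[L/R]L^\theta)$. YHT assume that $\Upsilon_{\rm eff}[y]$ vanishes at $y=1$ with an exponent below one, so its reciprocal is integrable. Consequently,

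$$\mathbb E\Lambda\lesssim\int_1^R\frac{dL}{L}\Big(\frac RL\Big)^d\frac{T\,L^{2d_s}}{\Upsilon_{\rm eff}[L/R]\,L^\theta}=O\big(R^d\ln R+R^{2d_s-\theta}\big)=o(A^2).$$

This gives (H1) for a defect independent of the couplings. The same integral, with $(L/R)^{2d}$ in place of $L^{2d_s}$, shows that $q$ concentrates at $q_{\rm EA}$ within a valley. Reversing a soft droplet lowers $q$ by a finite amount, which gives (H2). The scenario thus implies (12), in contradiction with (1).

Adding smaller soft droplets does not help while their total surface remains of order $A$. Suppose the shell $L=yR$ contains $O(y^{-n})$ of them, with $n<d_s$. Those below scale $yR$ then have total surface $O(y^{d_s-n})A$ and volume fraction $O(y^{d-n})$. Define valleys by the soft droplets above a cutoff $y_R\to0$, and families by those above a small fixed cutoff. The same rules then place us in case (ii). If $d_s>d-1$, this covers a box in which every droplet touching the boundary is soft.

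For free or periodic boundaries, take valleys invariant under global reversal and replace $q$ by $|q|$ in (H2). The proof is unchanged. If distinct valleys have interfaces of order $A$, case (ii) says that two replicas lie in the same valley with probability tending to one. This excludes the version of TNT with finitely many system-size excitations above stiff local droplets.

We finally turn to aging. YHT identify the correlation at time separation $\tau$ and age $t_{\rm w}$ with $q(L(\tau),L(t_{\rm w}))$, and set $T\chi_{\rm D}=1-q_{\rm D}$. Under that identification, (12) removes the interval in which the FDT outlives TTI, and gives $\chi_{\rm D}=\chi_{\rm EA}$.

A domain wall formed after a quench does, however, depend on the couplings. For Gaussian couplings, the theorem identifies the only way in which the scenario can survive. If (1) and the other hypotheses hold, then

$$\liminf_{R\to\infty}\ \mathbb EI/A^2>0 . \tag{13}$$

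Otherwise the Corollary would apply along a subsequence. Thus the likelihood of the wall must be sharply curved under coupling shifts that change domain-scale free energies by only $O(T)$.

Such tuning is fragile. Let the defect be produced by any procedure, of any duration, run with couplings $\sqrt{1-\varepsilon^2}\,J+\varepsilon g$, where $g$ is independent standard Gaussian noise. Then $P(D|J)$ equals $\exp[-(1-\varepsilon^2)|J|^2/2\varepsilon^2]$ times the Laplace transform of a positive measure. That transform is log-convex, so

$$I\le T^2N_b/\varepsilon^2 .$$

Hence (13) fails as soon as $\varepsilon\gg R^{d/2-d_s}$, a perturbation that vanishes with system size.

Several questions remain open. We have not proved $\mathbb EI=o(A^2)$ for the walls generated by unperturbed Glauber dynamics. History-dependent defects with $\pm J$ couplings, as in the simulations of [4], are not covered. The theorem also does not choose between droplet theory and replica symmetry breaking. It shows that a lasting gap $q_{\rm EA}-q_{\rm D}$ needs an ingredient absent from the isolated soft droplet picture, such as exponentially many valleys, softness extending to arbitrarily small $L/R$, or a defect tuned as in (13).

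---

[1] L. F. Cugliandolo and J. Kurchan, Phys. Rev. Lett. **71**, 173 (1993); J. Phys. A **27**, 5749 (1994).

[2] S. Franz, M. Mézard, G. Parisi and L. Peliti, Phys. Rev. Lett. **81**, 1758 (1998); cond-mat/9903370.

[3] A. J. Bray and M. A. Moore, Phys. Rev. Lett. **58**, 57 (1987); D. S. Fisher and D. A. Huse, Phys. Rev. B **38**, 373 and 386 (1988).

[4] H. Yoshino, K. Hukushima and H. Takayama, cond-mat/0202110; cond-mat/0203267.

[5] F. Krzakala and O. C. Martin, Phys. Rev. Lett. **85**, 3013 (2000); M. Palassini and A. P. Young, Phys. Rev. Lett. **85**, 3017 (2000).

[6] C. M. Newman and D. L. Stein, Phys. Rev. Lett. **87**, 077201 (2001).

[7] C. M. Newman and D. L. Stein, in *New Trends in Mathematical Physics* (Springer, 2009); L.-P. Arguin and M. Damron, arXiv:1010.2677, Corollary 4.6; see also N. Read, arXiv:2406.13071.

[8] C. M. Newman and D. L. Stein, arXiv:2510.27507.

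[9] C. Chilin, E. Marinari, V. Martín-Mayor, G. Parisi, J. J. Ruiz-Lorenzo and D. Yllanes, arXiv:2606.07197.

[10] M. Aizenman and P. Contucci, J. Stat. Phys. **92**, 765 (1998); S. Ghirlanda and F. Guerra, J. Phys. A **31**, 9149 (1998).

[11] D. Panchenko, Ann. Math. **177**, 383 (2013).

[12] M. Mézard, G. Parisi and M. A. Virasoro, *Spin Glass Theory and Beyond* (World Scientific, 1987); A. Ruzmaikina and M. Aizenman, Ann. Probab. **33**, 82 (2005).

[13] S. Franz and G. Parisi, J. Phys. I (France) **5**, 1401 (1995).
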